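# Dividing Borel equivalence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kechris and Macdonald proved that the bireducibility types of countable Borel equivalence relations form a cardinal algebra, and deduced four laws for them, including division by n. We settle the case of arbitrary Borel equivalence relations. Using the "shape up or ship out" algorithm of Doyle and Qiu, we prove that $nE\sim_B nF$ implies $E\sim_B F$ for all Borel, and even all analytic, equivalence relations. The dichotomy for integer multiples also holds. In contrast, division of inequalities, interpolation and the existence of least upper bounds all fail, and Borel equivalence relations do not form a cardinal algebra.

## 1. Introduction

For equivalence relations on standard Borel spaces, $E\le_B F$ denotes Borel reducibility and $E\sim_B F$ denotes bireducibility. We write $E\oplus F$ for the disjoint sum, and $nE$ and $\omega E$ for the sums of $n$ and of countably many copies of $E$.

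### Previous results

Kechris and Macdonald [KM] showed that the $\sim_B$-types of countable Borel equivalence relations form a cardinal algebra in the sense of Tarski [Ta]. In particular they satisfy:

> **Refinement.** If $a+b=\sum_k c_k$, then there are $a_k,b_k$ with $a=\sum_k a_k$, $b=\sum_k b_k$ and $c_k=a_k+b_k$.

They deduced four laws for countable Borel equivalence relations.

1. *Least upper bounds.* Every increasing sequence has a least upper bound.
2. *Interpolation.* If $E_i\le_B F_j$ for all $i,j$ in countable index sets, then some $C$ satisfies $E_i\le_B C\le_B F_j$ for all $i,j$.
3. *Division.* $nE\le_B nF$ implies $E\le_B F$. Hence $nE\sim_B nF$ implies $E\sim_B F$.
4. *Dichotomy.* Either $E<_B2E<_B3E<_B\cdots$, or all these multiples are bireducible.

Their method extends to classes in which reductions have Borel saturated ranges and can be inverted on those ranges in a Borel way. This is the case for idealistic Borel relations ([KM, Lemma 3.8]; see also [CM]). An example of Hjorth [Hj] shows that it fails for general Borel relations. This left open whether all Borel equivalence relations form a cardinal algebra, and whether the laws hold for them. To my knowledge, even division by two was open.

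### New results

**Theorem A.** Let $E,F$ be analytic equivalence relations and $n\ge1$.

1. If $nE\sim_B nF$, then $E\sim_B F$.
2. More generally, if $nE\oplus H\sim_B nF$ for some analytic $H$, then $E\oplus H'\sim_B F$ for some analytic $H'$.
3. If $(n+1)E\le_B nE$, then $\omega E\sim_B E$. In particular the dichotomy holds.

If $F$ is Borel, then so is $H'$, since $H'\le_B F$. For one-sided reducibility, on the other hand, only the trivial implications are valid.

**Theorem B.** Let $(n_1,m_1),\dots,(n_r,m_r)$ be pairs of positive integers, with $r\ge1$. There are Borel equivalence relations $E,F$ such that for all $a,b\ge1$,
$$aE\le_B bF\iff \exists c_1,\dots,c_r\in\mathbb N\quad a\le\sum_i c_in_i\ \text{ and }\ \sum_i c_im_i\le b .$$

Here $0\in\mathbb N$. Additive semigroups of positive integers are finitely generated, so each nonempty one has the form $\{n\ge 1:nE\le_B nF\}$. For example, $nE\le_B nF$ can hold for every $n\ge2$ and fail for $n=1$. Also, for any $k$ we can have $kE\le_B2F$ and $E\not\le_BF$.

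**Theorem C.** Among Borel equivalence relations:

1. Refinement fails, so their $\sim_B$-types do not form a cardinal algebra.
2. Interpolation fails, already for two relations below two others.
3. Some increasing sequence has no least upper bound.

These failures persist if the summands, the interpolant or the least upper bound may be analytic.

All our counterexamples are Borel reducible to countable Borel equivalence relations.

### Methods and credit

Doyle and Qiu [DQ] divide an injection $n\times A\to n\times B$ by viewing it as a deal of cards and making local exchanges until every position stabilizes. They call this *Shipshaping*. They also show, following Tarski, that a set swallowed by $n\times B$ is swallowed by $B$. Both arguments are used for Theorem A.

The obstacle is that Shipshaping must locate a given card, so it uses the inverse of the deal. A Borel reduction need not have a Borel inverse. We show that, when there are reductions in both directions, first-return maps can replace inverses, up to errors that are swallowed. Novikov's separation theorem then provides an analytic core on which the algorithm can run.

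For Theorems B and C we sum a rigid family of relations over an analytic set, an idea from Adams–Kechris [AK] and Hjorth [Hj]. Rigidity was first used to distinguish $E$ from $2E$ by Thomas [Th]. The new step is a diagonal argument, Proposition 6, which converts Borel matching problems exactly into reducibility problems. Theorem B then follows by Marks's determinacy method [Ma].

There is a parallel in choiceless set theory. Surjective cardinals satisfy division (Truss [Tr]) but need not form a cardinal algebra (Jin–Shen [JS]).

Classical facts from descriptive set theory are in [Ke].

## 2. Swallowing

A *space* is a quotient $A=X/E$ of a standard Borel space by an analytic equivalence relation. A subset of $A$ is *Borel* or *analytic* if its preimage in $X$ is. Borel subsets of spaces are spaces. A *reduction* is an injection between spaces that has a Borel lift. For spaces we use the notation $\le$, $\sim$, $+$, $\sum$, and $nA=\{0,\dots,n-1\}\times A$.

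Reductions are closed under composition and under restriction to Borel sets. An injection that is a reduction on each piece of a countable Borel partition is a reduction. Under a reduction, preimages of Borel sets are Borel, and images and preimages of analytic sets are analytic.

The separation theorems of Lusin and Novikov [Ke, 14.7, 28.5] hold in every space:

* Countably many pairwise disjoint analytic sets have pairwise disjoint Borel supersets.
* Countably many analytic sets with empty intersection have Borel supersets with empty intersection.

To transfer them from $X$ to $X/E$, let $S\subseteq X$ be invariant and analytic, and let $V_0\supseteq S$ be Borel. Recursively choose a Borel set $V_{k+1}\supseteq S$ disjoint from the saturation of $X\setminus V_k$. Then $\bigcap_kV_k$ is an invariant Borel set between $S$ and $V_0$.

A *tower* in a space $C$ is a Borel set $N\subseteq C$ that admits a reduction $T:N\to N$ and a Borel function $\ell:N\to\mathbb N$ with $\ell(Tz)>\ell(z)$ for all $z$.

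**Lemma 1.**

(a) If $N$ is a tower, then $\omega N\le N$.

(b) Let $T:C\to C$ be a reduction and $S\subseteq C$ analytic. If the sets $T^kS$, $k\ge0$, are pairwise disjoint, then $S$ is contained in a tower.

*Proof.* (a) Choose numbers $r(j,k)\in\mathbb N$, for $j,k\in\mathbb N$, so that the intervals $[r(j,k),r(j,k)+k]$ are pairwise disjoint. Send $(j,z)$ to $T^{r(j,\ell(z))}z$.

Every $z\in N$ is uniquely of the form $T^az_0$ with $z_0\notin TN$, and then $a\le\ell(z)$. So the image of $(j,z)$ determines $a+r(j,\ell(z))$. This determines $(j,\ell(z))$, and hence $z$. The map is therefore injective, and it is piecewise a reduction.

(b) Take pairwise disjoint Borel sets $V_k\supseteq T^kS$, and put $N_k=\bigcap_{m\ge0}T^{-m}V_{k+m}$. The $N_k$ are disjoint Borel sets with $S\subseteq N_0$ and $TN_k\subseteq N_{k+1}$. Their union is a tower. ∎

Say that $C$ *swallows* $S$, written $S\ll C$, if $S+C\le C$. Clearly $S'\le S\ll C$ implies $S'\ll C$.

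**Lemma 2.**

(a) The following are equivalent:

* $S\ll C$;
* $S\le N$ for some tower $N\subseteq C$;
* $S\le N$ for some Borel $N\subseteq C$ with $\omega N\le N$.

(b) If $S_i\ll C$ for all $i\in\mathbb N$, then $\sum_iS_i\ll C$.

(c) If $S\ll nC$, then $S\ll C$.

*Proof.* (a) Let $u:S+C\to C$ be a reduction and put $T=u|_C$. Since $u(S)$ misses $TC$, the sets $T^ku(S)$ are pairwise disjoint. So $u(S)$ lies in a tower. The second condition implies the third by Lemma 1(a). The third gives $S+C\le N+N+(C\setminus N)\le C$.

(b) Take Borel sets $N_i\subseteq C$ with $S_i\le N_i$ and reductions $s_i:\omega N_i\to N_i$. Let $N=\bigcup_iN_i$. Since $\sum_iS_i\le\omega N$, it suffices to prove $\omega N\le N$.

Let $\iota(z)$ be the least $i$ with $z\in N_i$. Given $(j,z)\in\omega N$, put
$$z_0=z,\qquad i_0=\iota(z_0),\qquad z_1=s_{i_0}(2j,z_0).$$
Having defined $z_k\in N_{i_{k-1}}$, let $i_k=\iota(z_k)\le i_{k-1}$. If $i_k=i_{k-1}$, stop and output $z_k$. Otherwise put
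$$z_{k+1}=s_{i_k}(2i_{k-1}+1,z_k).$$
The procedure stops because the indices decrease. The resulting map is piecewise a composition of reductions.

To see that it is injective, we decode. The output $z_k$ determines $i_{k-1}=\iota(z_k)$. Knowing $z_m$ and $i_{m-1}$, we recover $s_{i_{m-1}}^{-1}(z_m)=(e,z_{m-1})$. If $e$ is even, this pair is $(2j,z)$. If $e$ is odd, it gives $i_{m-2}$, and we continue.

(c) We follow the swallowing argument of [DQ]. Let $S\le N$, where $N\subseteq nC$ is a tower with data $T,\ell$. Let $M_i$ consist of the points of $N\cap(\{i\}\times C)$ whose forward orbit visits $\{i\}\times C$ infinitely often.

The first-return map of an injection is injective. So the first-return map makes $M_i$ a tower in a copy of $C$, and $M_i\ll C$. By (b), $\omega M\ll C$, where $M=\bigcup_{i<n}M_i$.

Every $z\in N$ has a least $k\ge0$ with $T^kz\in M$. The map $z\mapsto(k,T^kz)$ reduces $N$ to $\omega M$. Thus $S\ll C$. ∎

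**Proof of Theorem A(3).** If $(n+1)A\le nA$, then $A\ll nA$. Lemma 2 gives $A\ll A$ and then $\omega A\ll A$. Hence $\omega A\le A$. ∎

## 3. Shipshaping

A *pseudogroup* on a measurable space is a family $\mathcal G$ of bimeasurable bijections between measurable subsets. We require that it contain the identity and be closed under inverses, composition, restriction to measurable sets, and countable unions of maps with disjoint domains and disjoint ranges.

The next lemma is the algorithm of [DQ], together with the observation that it runs inside any pseudogroup.

**Lemma 3.** Let $U,V$ be measurable spaces. Let $\mathcal G$ be a pseudogroup on $n\times(U\sqcup V)$ containing, for all $i,j<n$, the map $(i,z)\mapsto(j,z)$. If $\mathcal G$ contains an injection of $n\times U$ into $n\times V$, then it contains an injection of $\{0\}\times U$ into $\{0\}\times V$.

*Proof.* It suffices to pass from an injection $d:k\times U\to k\times V$ in $\mathcal G$, with $2\le k\le n$, to an injection $(k-1)\times U\to(k-1)\times V$ in $\mathcal G$.

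Put $s=k-1$. Call $(i,u)$ a *spot* of the *rack* $u$, and say that it holds the *card* $d(i,u)$. Cards $(s,v)$ are *spades*, and $(s,u)$ is the *spade spot* of $u$. Cards outside the range of $d$ are in the deck. Repeat the following two steps, each performed in all racks simultaneously.

* **Shape up.** If a rack contains a spade, but its spade spot does not, exchange its first spade with the card in its spade spot.
* **Ship out.** Suppose a spot $(i,u)$ with $i<s$ holds a spade. The spade spot of $u$ now holds some spade $(s,v)$. The spot $(i,u)$ *calls* the card $(i,v)$ and exchanges its own spade with that card, wherever it is.

The card $(i,v)$ can be called only by spot $i$ of the rack holding $(s,v)$, and spades are never called. So the simultaneous exchanges are disjoint, and the deal remains injective.

*Each spot changes finitely often.* A spade in a spade spot never moves, so each rack shapes up at most once. A spot that receives the card it called never changes again: its rack no longer shapes up, and no other spot can call that card. The only other kind of change is that a spot has its card called away and receives a spade. Two consecutive changes at one spot cannot both be of this kind. This proves the claim.

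The deals therefore converge pointwise to an injection $d_\infty$. A spot $(i,u)$ with $i<s$ that holds a spade changes within the next two steps. Hence $d_\infty$ maps $(k-1)\times U$ into $(k-1)\times V$.

*The limit is in $\mathcal G$.* Shaping up precomposes the current deal $d$ with an involution in $\mathcal G$. Shipping out postcomposes it with an involution assembled from the identity, the maps
$$d(i,u)\mapsto(i,u)\mapsto(s,u)\mapsto d(s,u)=(s,v)\mapsto(i,v)$$
restricted to measurable sets, and their inverses. So every intermediate deal is in $\mathcal G$, and the set of spots changed at each step is measurable. Partitioning the spots by the time of their last change shows that $d_\infty\in\mathcal G$. ∎

## 4. Proof of Theorem A

Part (1) follows by applying part (2) in both directions with $H$ empty. To prove part (2), fix spaces $A,B,H$ and reductions
$$f:nA+H\to nB,\qquad g:nB\to nA+H .$$

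Call a space *negligible* if $B$ swallows it. Write $S\approx S'$ if
$$S\le S'+N\quad\text{and}\quad S'\le S+N$$
for some negligible $N$. By Lemma 2(b), $\approx$ is an equivalence relation that respects countable sums and preserves negligibility.

### Step 1. A substitute for the inverse of f

We claim that
$$S\approx f^{-1}(S)\qquad\text{for every Borel }S\subseteq nB. \tag{1}$$

Certainly $f^{-1}(S)\le S$. Put $T=fg$, and let $S_0$ be the Borel set of points of $S$ that never return to $S$ under $T$. The sets $T^kS_0$ are pairwise disjoint. By Lemmas 1 and 2, $S_0\ll nB$, so $S_0$ is negligible.

For $z\in S\setminus S_0$, let $r(z)\ge1$ be its first return time. The map
$$z\mapsto gT^{r(z)-1}z$$
takes values in $f^{-1}(S)$. It is injective, because following it by $f$ gives the first-return map. Thus $S\setminus S_0\le f^{-1}(S)$, which proves (1).

### Step 2. Thick sets

Call an analytic subset $\Theta$ of a space $C$ *thick* if every Borel subset of $C$ disjoint from $\Theta$ is negligible.

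*(i) A countable intersection of thick sets $\Theta_k$ is thick.* Suppose a Borel set $S$ misses $\bigcap_k\Theta_k$. Novikov separation gives Borel sets $V_k\supseteq\Theta_k$ with $S\cap\bigcap_kV_k=\emptyset$. So $S$ is covered by the negligible sets $C\setminus V_k$, and is negligible by Lemma 2(b).

*(ii) If $\Theta\subseteq nA+H$ is thick, so is $f(\Theta)$.* If a Borel set $S$ misses $f(\Theta)$, then $f^{-1}(S)$ is negligible. By (1), so is $S$.

*(iii) If $\Theta\subseteq nB$ is thick, so is $f^{-1}(\Theta)$.* If a Borel set $S$ misses $f^{-1}(\Theta)$, take a Borel set $V\supseteq f(S)$ disjoint from $\Theta$. Then $S\le V$, and $V$ is negligible.

*(iv) A subset of a finite sum is thick if and only if its part in each summand is thick.* This is immediate.

### Step 3. The core

Put $A_0=A$, $B_0=B$, and
$$\begin{aligned}
A_{k+1}&=\{a\in A_k: f(i,a)\in nB_k\text{ for all }i<n\},\\
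B_{k+1}&=\{b\in B_k:(j,b)\in f(nA_k+H)\text{ for all }j<n\}.
\end{aligned}$$
By Step 2 these sets are thick, and so are $A_*=\bigcap_kA_k$ and $B_*=\bigcap_kB_k$. Since $f$ is injective,
$$f(nA_*)\subseteq nB_*\subseteq f(nA_*+H). \tag{2}$$

Let $M=n(A_*+B_*)$, a thick subset of $n(A+B)$. Call $S\subseteq M$ *measurable* if $S=V\cap M$ for some Borel $V\subseteq n(A+B)$, and call such a $V$ a *hull* of $S$. Two hulls of $S$ differ by a negligible set. So the $\approx$-class of a hull depends only on $S$. Denote this class by $[S]$.

Let $\mathcal G$ consist of the bimeasurable bijections $u$ between measurable subsets of $M$ such that
$$[u(S)]=[S]\quad\text{for all measurable }S\subseteq\operatorname{dom}u .$$
Countably many disjoint measurable sets have disjoint hulls, and $\approx$ respects countable sums. It follows that $\mathcal G$ is a pseudogroup. It contains the maps $(i,z)\mapsto(j,z)$.

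We check that $f|_{nA_*}\in\mathcal G$. Preimages of measurable sets are clearly measurable. Let $S\subseteq nA_*$ be measurable. The sets
$$f(S)\qquad\text{and}\qquad f\big((nA_*\setminus S)+H\big)$$
are disjoint and analytic. Choose a Borel set $V\subseteq nB$ containing the first and missing the second. By (2), $V$ is a hull of $f(S)$, so $f(S)$ is measurable. Also $f^{-1}(V)\subseteq nA$ is a hull of $S$. Now (1) gives $[f(S)]=[S]$.

### Step 4. Division

By Lemma 3, $\mathcal G$ contains an injection of $\{0\}\times A_*$ into $\{0\}\times B_*$. Taking hulls of its domain and range gives a Borel set $S\subseteq B$ with $A\approx S$.

Let the negligible space $N_0$ witness this, and put $N=\omega N_0$. Then $N$ is negligible and $A+N\sim S+N$. Therefore
$$B\sim B+N\sim(S+N)+(B\setminus S)\sim A+\big(N+(B\setminus S)\big).$$
This proves Theorem A. ∎

## 5. Encoding matching problems

### 5.1 A rigid family

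Let $\Gamma=\mathrm{SL}_3(\mathbb Z)$ act on $2^\Gamma$ by the shift. For $t\in J=(0,\frac12)$, let $\mu_t$ be the product measure with base distribution $(1-t,t)$. The action is essentially free and mixing for each $\mu_t$.

The group $\Gamma$ has property (T), is residually finite (hence sofic), and has no nontrivial finite normal subgroup. We use four further published results.

* **Popa [Po].** For a Bernoulli shift of an infinite property (T) group, every measurable cocycle into a countable group is cohomologous to a homomorphism.
* **Prasad [Pr].** Every injective endomorphism of $\mathrm{SL}_3(\mathbb Z)$ is surjective.
* **Bowen [Bo].** Isomorphic Bernoulli shifts with finite bases over a countably infinite sofic group have equal base entropies.
* **Farrell and Varadarajan** (see [KMi, §3]). There is an invariant Borel map $e$ from $2^\Gamma$ to the ergodic invariant probability measures such that each such measure $\nu$ is concentrated on $e^{-1}(\nu)$.

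Let $Z_t$ be the set of $z\in2^\Gamma$ with trivial stabilizer and $e(z)=\mu_t$. The set $\{(t,z):z\in Z_t\}$ is Borel. Each $Z_t$ is invariant, and $\mu_t$ is the only ergodic invariant probability measure concentrated on it.

**Lemma 4.** Let $D\subseteq Z_t$ be an invariant $\mu_t$-conull Borel set, and let $\varphi:D\to Z_s$ be a Borel reduction between the orbit equivalence relations. Then $s=t$, and $\mu_t(\varphi^{-1}S)=\mu_t(S)$ for every invariant Borel $S\subseteq Z_t$.

*Proof.* Define a cocycle $c$ by $\varphi(\gamma z)=c(\gamma,z)\varphi(z)$. Popa's theorem gives a Borel map $b:D\to\Gamma$ and an endomorphism $\theta$ of $\Gamma$ such that $\psi(z)=b(z)\varphi(z)$ satisfies
$$\psi(\gamma z)=\theta(\gamma)\psi(z)$$
on an invariant conull Borel set. Restrict to that set.

If $\ker\theta$ were nontrivial, it would be infinite, and would act ergodically by mixing. Then $\psi$ would be almost everywhere constant. This is impossible, since $\psi$ is a reduction and orbits are null. So $\theta$ is injective, and hence an automorphism.

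If $\psi(z)=\psi(z')$, then $z'=\gamma z$ for some $\gamma$, and $\theta(\gamma)$ fixes $\psi(z)$. Thus $\gamma=1$, and $\psi$ is injective. The measure $\psi_*\mu_t$ is invariant, ergodic and concentrated on $Z_s$, so it equals $\mu_s$.

The map $\sigma(z)=z\circ\theta^{-1}$ preserves $\mu_t$ and satisfies $\sigma(\gamma z)=\theta(\gamma)\sigma(z)$. So $\psi\sigma^{-1}$ is an isomorphism between the Bernoulli shifts with parameters $t$ and $s$. Binary entropy is injective on $J$, so Bowen's theorem gives $s=t$. Finally, $\varphi^{-1}S$ and $\psi^{-1}S$ agree almost everywhere when $S$ is invariant. ∎

A *$t$-atom* of a space $A$ is a measure on the Borel subsets of $A$ of the form
$$S\mapsto\mu_t\{z\in D:\varphi(\Gamma z)\in S\},$$
where $D\subseteq Z_t$ is invariant, conull and Borel, and $\varphi:D/\Gamma\to A$ is a reduction. Let $\mathrm{At}_t(A)$ be the set of $t$-atoms. We record two properties.

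**(A1)** A reduction $f:A\to B$ induces, by pushforward, an injection $f_t:\mathrm{At}_t(A)\to\mathrm{At}_t(B)$, and $(gf)_t=g_tf_t$. Injectivity holds because, by separation, every Borel subset of $A$ is the preimage of a Borel subset of $B$.

**(A2)** $\mathrm{At}_t(\sum_kA_k)$ is the disjoint union of the sets $\mathrm{At}_t(A_k)$. Indeed, by ergodicity each atom is concentrated on one summand.

### 5.2 Demand systems

Fix a nonempty Polish space $Y$. A *demand system* over $Y$ is a standard Borel space $X$ with a Borel set $G\subseteq X\times Y$ such that:

* each section $G_x$, the *demand* of $x$, is countable and closed;
* each $y\in Y$ belongs to only countably many $G_x$.

We use the letter $G$ for every system. Countable disjoint sums of systems are systems. A *morphism* $h:X\to X'$ is a Borel injection with $G_{h(x)}\subseteq G_x$ for all $x$.

Take an analytic set $\mathcal U\subseteq J\times(J\times Y)$ whose sections include all analytic subsets of $J\times Y$. Put $Q=\{(t,y):(t,t,y)\in\mathcal U\}$. Then $Q$ is analytic, and:
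$$\text{for every Borel }R\subseteq J\times Y\text{ there is }t\text{ with }Q_t=Y\setminus R_t. \tag{3}$$
Indeed, choose $t$ so that $\mathcal U_t$ is the complement of $R$.

Let $\mathcal N$ be Baire space, and fix a Borel set $W\subseteq J\times Y\times\mathcal N$ that projects onto $Q$. For a system $X$, let $D_X$ consist of the tuples
$$(t,x,w,z)\in J\times X\times\mathcal N^{\mathbb N}\times2^\Gamma$$
such that $z\in Z_t$ and
$$\forall y\in G_x\ \exists k\ \ (t,y,w_k)\in W .$$
This set is Borel by the Lusin–Novikov theorem [Ke, 18.10]. Define $E_X$ on $D_X$ by
$$(t,x,w,z)\mathrel{E_X}(t',x',w',z')\iff t=t',\ \ x=x',\ \ \Gamma z=\Gamma z'.$$
This is a Borel equivalence relation, and forgetting $w$ reduces it to a countable one. The construction commutes with countable sums.

Put $X(t)=\{x:G_x\subseteq Q_t\}$. The quotient $A_X=D_X/E_X$ is the set of triples $(t,x,\Gamma z)$ with $x\in X(t)$ and $z\in Z_t$.

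For $x\in X(t)$, the map $\Gamma z\mapsto(t,x,\Gamma z)$ is a reduction, as we see by fixing a suitable $w$. Let $\nu_{t,x}$ be the resulting $t$-atom.

**Lemma 5.** The map $x\mapsto\nu_{t,x}$ is a bijection from $X(t)$ onto $\mathrm{At}_t(A_X)$.

*Proof.* It is clearly injective. Take any $t$-atom, and a Borel lift of a reduction defining it. By ergodicity, the first two coordinates of the lift have a constant value $(s,x)$ on an invariant conull Borel set. On that set the last coordinate is a reduction into $Z_s$. By Lemma 4, $s=t$ and the atom is $\nu_{t,x}$. ∎

We identify $\mathrm{At}_t(A_X)$ with $X(t)$. A reduction $f:A_X\to A_{X'}$ thus induces injections $f_t:X(t)\to X'(t)$.

**Proposition 6.**

(a) If there is a morphism $X\to X'$, then $A_X\le A_{X'}$.

(b) Given countably many reductions $f^k:A_{X_k}\to A_{X'_k}$, there is a single $t$ such that $Q_t=Y$ and every $f^k_t:X_k\to X'_k$ is a morphism.

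*Proof.* (a) If $h$ is a morphism, use $(t,x,w,z)\mapsto(t,h(x),w,z)$.

(b) By taking sums, it suffices to treat one reduction $f:A_X\to A_{X'}$. Let $\tilde f$ be a Borel lift, and put
$$\Phi=\{(t,x,x'):x\in X(t),\ f_t(x)=x'\}.$$
A triple $(t,x,x')$ lies in $\Phi$ exactly when there is $w$ such that, for $\mu_t$-almost every $z$, the value $\tilde f(t,x,w,z)$ is defined and has second coordinate $x'$. The measure condition is Borel [Ke, 17.25], so $\Phi$ is analytic.

Each $\Phi_t$ is the graph of a partial injection. This property of $\Phi$ is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$. By the first reflection theorem [Ke, 35.10], some Borel set $\Phi'\supseteq\Phi$ has it too.

Consider the set of *violations*
$$K=\{(t,x,y):\exists x'\ \ (t,x,x')\in\Phi'\text{ and }y\in G_{x'}\setminus G_x\}.$$
It is Borel, since $x'$ is unique. For fixed $(t,x)$ there are only countably many violations. The same holds for fixed $(t,y)$, because $y$ lies in countably many $G_{x'}$ and $\Phi'_t$ is injective.

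Join two violations $(t,x,y)$ and $(t,x_1,y_1)$ with the same $t$ if $y\in G_{x_1}$ or $y_1\in G_x$. This defines a locally countable Borel graph without loops.

Fix a countable base $(O_j)$ of $Y$. Colour $(t,x,y)$ by the least $j$ with $y\in O_j$ and $O_j\cap G_x=\emptyset$. Such a $j$ exists because $G_x$ is closed. This is a proper Borel colouring. As in [KST], go through the colours in order, selecting each violation that has no previously selected neighbour. By Lusin–Novikov this yields a Borel maximal independent set $I\subseteq K$, and the set
$$R=\{(t,y):\exists x\ (t,x,y)\in I\}$$
is Borel. By (3), choose $t$ with $Q_t=Y\setminus R_t$.

Suppose $K_t\ne\emptyset$. By maximality there is some $(t,x,y)\in I$. Independence and $y\notin G_x$ give $G_x\cap R_t=\emptyset$. So $x\in X(t)$, and $x'=f_t(x)\in X'(t)$ is defined. It is the unique $x'$ with $(t,x,x')\in\Phi'$. Hence $y\in G_{x'}\subseteq Q_t$, contradicting $y\in R_t$.

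Therefore $K_t=\emptyset$. It follows that $R_t=\emptyset$ and $Q_t=Y$, so $f_t$ is defined on all of $X$. Its graph is then the Borel set $\Phi'_t$. Since there are no violations, $f_t$ is a morphism. ∎

## 6. Proof of Theorem B

We construct a Borel bipartite multigraph with edges of types $1,\dots,r$. Each left vertex will have $n_i$ edges of type $i$, and each right vertex will have $m_i$. Informally, a vertex is a rooted tree with these degrees in which every vertex numbers its incident edges.

### The graph

Take finite sets of *ports* $P=\bigsqcup_iP_i$ and $P'=\bigsqcup_iP'_i$, with $|P_i|=n_i$ and $|P'_i|=m_i$. Write $\tau(p)=i$ for $p\in P_i\cup P_i'$. Let $L_i^0$ and $R_i^0$ be singletons, and define finite sets
$$L_i^{k+1}=\bigsqcup_{p\in P_i}\ \prod_{q\in P\setminus\{p\}}R^k_{\tau(q)},\qquad
R_i^{k+1}=\bigsqcup_{p\in P'_i}\ \prod_{q\in P'\setminus\{p\}}L^k_{\tau(q)} .$$
There are surjective truncation maps from level $k+1$ to level $k$. They are constant for $k=0$ and are defined coordinatewise thereafter. The inverse limits $L_i,R_i$ are nonempty compact metrizable spaces, and they satisfy the displayed identities without superscripts. Put
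$$X=\prod_{q\in P}R_{\tau(q)},\qquad Y=\prod_{q\in P'}L_{\tau(q)} .$$

An *edge of type $i$* is a pair $(\lambda,\rho)\in L_i\times R_i$. Write $\lambda=(p,(\rho_q)_{q\ne p})$ and set $\rho_p=\rho$. The edge has left endpoint $(\rho_q)_{q\in P}\in X$ and left port $p$. Its right endpoint and right port are defined symmetrically. This gives homeomorphisms
$$P_i\times X\cong L_i\times R_i\cong P'_i\times Y. \tag{4}$$

Make $X$ a demand system over $Y$ by letting $G_x$ be the set of neighbours of $x$. Make $Y$ a system by putting $G_y=\{y\}$. Let $E=E_X$ and $F=E_Y$.

By Proposition 6, $aE\le_BbF$ if and only if there is a Borel injection $h:a\times X\to b\times Y$ sending each copy of $x$ to a copy of a neighbour of $x$. By (4), $n_iE\le_Bm_iF$ for each $i$. Adding these reductions proves the implication from right to left in Theorem B.

### The games

Conversely, suppose that such an $h$ exists. Charge each $(k,x)\in a\times X$ to the first edge, in a fixed order of the left ports, that joins $x$ to the $Y$-coordinate of $h(k,x)$. Let $\kappa(\lambda,\rho)\in\{0,\dots,a\}$ be the number of charges to an edge. The function $\kappa$ is Borel. Its sum over the edges at any left vertex is $a$, and its sum at any right vertex is at most $b$.

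In the game of type $i$, Left and Right alternately play
$$\lambda^1,\ \rho^1,\ \lambda^2,\ \rho^2,\ \dots,\qquad \lambda^k\in L_i^k,\quad \rho^k\in R_i^k,$$
with each move extending that player's previous move. The outcome is an edge of type $i$. Let $c_i\in\{0,\dots,a\}$ be largest such that Left has a strategy ensuring $\kappa\ge c_i$. By Borel determinacy [Ke, 20.5], Right has a strategy ensuring $\kappa\le c_i$.

Play simultaneously one game of type $\tau(p)$ for each $p\in P$, with Right following these strategies. Denote Right's moves in game $p$ by $\rho_p^k$, and let $\rho_p^0$ be the unique point of level $0$. Let Left's move number $k+1$ in game $p$ be
$$\big(p,(\rho_q^k)_{q\ne p}\big).$$
This move is legal and uses only moves already made. The outcomes are exactly the edges at the left vertex $(\rho_p)_{p\in P}$. Therefore $a\le\sum_ic_in_i$.

Likewise, play one game of type $\tau(p)$ for each $p\in P'$, with Left following the strategies above. Let Right's move number $k+1$ in game $p$ be $(p,(\lambda_q^k)_{q\ne p})$. The outcomes are exactly the edges at the right vertex $(\lambda_p)_{p\in P'}$. Therefore $\sum_ic_im_i\le b$. ∎

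## 7. Proof of Theorem C

In this section $Y$ is countable and discrete, and we name points of demand systems by their demands.

### Refinement

Let $Y$ be a singleton, and regard $Q$ as a subset of $J$. It is not Borel, since otherwise (3) would fail for $R=Q$.

Put $A=A_{\{Y\}}$ and $C=A_{\{\emptyset\}}$. By Lemma 5, $A$ has a $t$-atom exactly when $t\in Q$. The space $C$ has exactly one $t$-atom, $\nu_t$, for every $t$. For Borel $S\subseteq C$, the function $t\mapsto\nu_t(S)$ is Borel, because one fixed $w$ serves for all $t$.

Since $A\le C$, we have
$$A+\omega C\sim C+C+C+\cdots .$$
Refinement would give spaces $A_k,B_k$ with $A\sim\sum_kA_k$ and $C\sim A_k+B_k$. Choose reductions $g^k:C\to A_k+B_k$. By (A1), the space $A_k+B_k$ has exactly one $t$-atom, namely $g^k_t(\nu_t)$. By (A1) and (A2),
$$t\in Q\iff\exists k\ \ \mathrm{At}_t(A_k)\ne\emptyset\iff\exists k\ \ \nu_t\big((g^k)^{-1}(A_k)\big)=1 .$$
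So $Q$ is Borel, a contradiction.

### Interpolation

Let $Y=\{1,2,3,4\}$, and abbreviate $\{1,3\}$ to $13$, and so on. Put
$$X_0=\{13,24\},\quad X_1=\{14,23\},\quad X'_0=\{1,2\},\quad X'_1=\{3,4\}.$$
For each $i,j\in\{0,1\}$ there is exactly one morphism $X_i\to X'_j$. In particular $A_{X_i}\le A_{X'_j}$.

Suppose there were a space $C$ and reductions $u^i:A_{X_i}\to C$ and $v^j:C\to A_{X'_j}$. By Proposition 6, choose $t$ for which all four maps $v^j_tu^i_t$ are morphisms. Then
$$v^0_tu^0_t(13)=1=v^0_tu^1_t(14).$$
Since $v_t^0$ is injective, $u^0_t(13)=u^1_t(14)$. But
$$v^1_tu^0_t(13)=3\ne4=v^1_tu^1_t(14),$$
a contradiction.

### Least upper bounds

We adapt Marshall Hall's example of the failure of the marriage theorem for infinite sets. Let $Y=\mathbb N$, and put
$$p_0=2\mathbb N,\qquad p_{j+1}=\{2j,2j+1\},\qquad q_j=\{2j\}.$$
Consider the systems
$$X_k=\{p_0,\dots,p_k\},\qquad X_\infty=\{p_i:i\in\mathbb N\},\qquad X'=\{q_j:j\in\mathbb N\}.$$
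The sequence $A_{X_k}$ is increasing and is bounded above by $A_{X_\infty}$. It is also bounded above by $A_{X'}$: send $p_{j+1}$ to $q_j$ for $j<k$, and send $p_0$ to $q_k$.

A least upper bound $C$ would admit reductions
$$u^k:A_{X_k}\to C,\qquad v:C\to A_{X_\infty},\qquad v':C\to A_{X'} .$$
Choose $t$ for which all the maps $v_tu^k_t$ and $v'_tu^k_t$ are morphisms.

The only $p_i$ contained in $p_0$ is $p_0$ itself, so $v_tu^k_t(p_0)=p_0$ for every $k$. As $v_t$ is injective, $u^k_t(p_0)$ does not depend on $k$. Hence there is one $j$ with $v'_tu^k_t(p_0)=q_j$ for every $k$.

For $k=j+1$, the morphism $v'_tu^k_t$ must also send $p_{j+1}$ to $q_j$. This contradicts its injectivity, and completes the proof of Theorem C. ∎
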